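\documentclass[a4paper,twocolumn,amsmath,amssymb,aps,pra]{revtex4}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Near-complete Feshbach association of immobile $^{40}$K atoms\\
in a Fermi sea of $^6$Li: bounds valid at all ramp speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive nonperturbative bounds on the fraction of heavy atoms that a magnetic field ramp converts into molecules in a Fermi sea. The heavy atoms are taken to be immobile, while their number, the temperature, the ramp speed, and the resonance strength are arbitrary. For random positions we obtain an upper and a lower bound that merge at low concentration. For positions more than a Fermi wavelength apart we prove that, at zero temperature, the conversion probability of every atom approaches unity exponentially in the inverse ramp speed. We then consider the $^6$Li density and temperature at which 40\% of a $^{40}$K sample was converted by Spiegelhalder \textit{et al.} With a slower ramp and a K concentration of 1\%, the efficiency in the model exceeds 92\%. These are theoretical results, which leave out K recoil and inelastic decay.
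\end{abstract}

\maketitle

\section{Introduction}

Feshbach association is the usual first step from an atomic mixture to an ultracold gas of heteronuclear molecules, and much of the sample is often left unpaired. Spiegelhalder \textit{et al.}\ converted about 40\% of the K atoms in a degenerate $^6$Li-$^{40}$K mixture \cite{Spiegelhalder}. The highest value known to us for a heteronuclear Fermi-Fermi mixture is about 80\%, reached with $^6$Li-$^{53}$Cr \cite{Finelli}. A similar value was obtained in a Bose-Fermi mixture \cite{Duda}. Higher efficiencies are known for homonuclear spin mixtures \cite{Ketterle} and for pairs that already share a lattice site \cite{Thalhammer}.

The saturation of the efficiency in slow ramps is commonly described by a fitted phase-space criterion \cite{Hodby} or by kinetic and equilibrium approximations \cite{Williams,Watabe}. The quantum dynamics of a zero-temperature Fermi gas has been calculated to second order in the inverse ramp speed \cite{Dobrescu}, and exact solutions exist for a single molecular mode \cite{Sun} or a single localized level \cite{Demkov,Brako}. Closest to the present problem is the proposal of Griessner \textit{et al.}\ to fill lattice sites by sweeping them through a Fermi sea, supported by one-dimensional simulations with a few sites \cite{Griessner}. The difficulty is that many heavy atoms compete for the same light atoms and exchange them coherently during the ramp. We are not aware of an earlier bound that controls this effect in slow ramps for a large, disordered sample.

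In this Article, we derive such bounds for immobile heavy atoms. In Sec.~\ref{sec:model}, we reduce the many-body dynamics to a matrix differential equation. In Sec.~\ref{sec:random}, we bound the efficiency for randomly placed atoms. In Sec.~\ref{sec:separated}, we show that a minimum distance between the atoms allows complete conversion. In Sec.~\ref{sec:LiK}, we apply the results to $^6$Li-$^{40}$K and discuss their limitations.

\section{Model and exact reduction}
\label{sec:model}

This section introduces the Hamiltonian (Sec.~\ref{sec:H}) and the parameters (Sec.~\ref{sec:par}), and then gives the expression for the efficiency on which both bounds rest (Sec.~\ref{sec:exact}). We call the light species Li and the heavy one K, and we set $\hbar=2m_{\rm Li}=k_B=1$ unless physical units are shown.

\subsection{Hamiltonian}
\label{sec:H}

We place $N$ K atoms at distinct fixed positions $\mathbf r_j$ in an infinite, homogeneous, spin-polarized Li gas. Each position holds either a K atom ($\hat a_j$) or a closed-channel molecule ($\hat b_j$). The operators $\hat d_j=\hat a_j^\dagger\hat b_j$ are then fermionic, and $\hat d_j^\dagger\hat d_j$ counts molecules. As for a single impurity \cite{Schmidt}, the two-channel Hamiltonian becomes
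\begin{align}
\hat H={}&\int d^3r\,\hat c^\dagger h\,\hat c-\beta t\sum_j\hat d_j^\dagger\hat d_j\nonumber\\
&+g\sum_j\big[\hat d_j^\dagger\hat c(\mathbf r_j)+{\rm H.c.}\big],
\label{eq:H}
\end{align}
where $\hat c$ is the Li field and $h=-\nabla^2$. The molecular energy falls at the rate $\beta=\delta\mu|\dot B|$, with $\delta\mu$ the differential magnetic moment. Background scattering is omitted.

The contact coupling is defined in the usual way. We average $\hat c(\mathbf r_j)$ over a small ball, absorb the resulting constant level shift into the origin of time, and let the radius tend to zero.

At $t=-\infty$ there are no molecules, and Li has the Fermi distribution $f(E)$ with temperature $T$, chemical potential $\mu$, and density $n_{\rm Li}=k_F^3/6\pi^2$. We write $\eta_j$ for the probability that position $j$ holds a molecule at $t=+\infty$. The efficiency is $\eta=\sum_j\eta_j/N$.

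\subsection{Parameters}
\label{sec:par}

A resonance with width $\Delta$ and background scattering length $a_{\rm bg}$ has $g^2=2\pi\hbar^2a_{\rm bg}\Delta\,\delta\mu/m_r$, where $m_r$ is the reduced mass of the free atoms. The ramp enters through the standard parameter \cite{Finelli}
\begin{equation}
\Gamma=\frac{2\pi g^2n_{\rm Li}}{\hbar\beta}
=\frac{4\pi^2\hbar\,a_{\rm bg}\Delta\,n_{\rm Li}}{m_r|\dot B|}.
\label{eq:Gamma}
\end{equation}
We also use $\alpha=g^2/2\pi\beta$ and $y=(E/E_F)^{3/2}$, so that $\Gamma y=\frac23\alpha E^{3/2}$. Thermal averages are written as
\begin{equation}
[F]_T=\int_0^\infty dE\,\big(-f'(E)\big)F(E).
\end{equation}
Fixing the Li density gives $[y]_T=1$, and at $T=0$ the average simply sets $y=1$.

\subsection{Conversion probability}
\label{sec:exact}

Since $\hat H$ is quadratic, $\eta_j$ is found by propagating the single-particle state $j$ backward in time and evaluating the initial occupation $f(h)$ in the resulting Li wave. The single-particle Hamiltonian is real, so complex conjugation turns this into forward propagation under the reversed ramp,
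\begin{equation}
i\dot\phi=\beta t\,\phi+V^\dagger\psi,\qquad i\dot\psi=h\psi+V\phi.
\label{eq:reverse}
\end{equation}
Here $\phi\in\mathbb C^N$ contains the molecular amplitudes, $\psi$ is the Li wave function, and $V$ is the coupling in Eq.~(\ref{eq:H}). Thus $\eta_j=\int f(E)p_j(E)\,dE$, where $p_j$ is the energy distribution of the Li atom released by a molecule that starts at position $j$.

We solve Eq.~(\ref{eq:reverse}) with a matrix version of the contour integral of Demkov and Osherov \cite{Demkov},
\begin{equation}
\begin{pmatrix}\phi\\ \psi\end{pmatrix}
=\int\frac{dz\,e^{-izt+iz^2/2\beta}}{\sqrt{2\pi\beta}}
\begin{pmatrix}u(z)\\ (z-h)^{-1}Vu(z)\end{pmatrix}.
\end{equation}
The contour is a line of direction $e^{i\pi/4}$ that crosses the negative real axis. The integrand decays like a Gaussian along it. Integration by parts shows that Eq.~(\ref{eq:reverse}) holds if
\begin{equation}
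i\beta\,u'(z)=V^\dagger(z-h)^{-1}Vu(z).
\label{eq:u}
\end{equation}
For $t\to-\infty$ we move the contour through the saddle point $z=\beta t$. This gives $\psi\to0$, while $\phi$ approaches $u(\beta t)$ up to a phase. On the negative axis Eq.~(\ref{eq:u}) is unitary, and its off-diagonal terms vanish exponentially in $\sqrt{|z|}$. The $N$ starting positions therefore correspond to an orthonormal basis $u_j$ of values $u(0)$.

By the second of Eqs.~(\ref{eq:reverse}), the wave emitted at energy $E$ has the source $V\int dt\,e^{iEt}\phi(t)$. Bending the contour onto the upper side of the real axis shows that this source is $\sqrt{2\pi/\beta}\,Vu(E)$ up to a phase. With Eq.~(\ref{eq:u}) we find
\begin{equation}
p_j(E)=\frac{2\pi}{\beta}\langle u,V^\dagger\delta(E-h)Vu\rangle=-\frac{d\|u\|^2}{dE}.
\label{eq:p}
\end{equation}

In the contact limit we have $u(z)=U(z)u_j$, where
\begin{gather}
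U'(z)=\tfrac{i\alpha}{2}M(z)U(z),\qquad U(0)=1,
\label{eq:U}\\
M_{jj}=ik,\qquad M_{ij}=e^{ikr_{ij}}/r_{ij}\quad(i\ne j).
\label{eq:M}
\end{gather}
Here $z=k^2$, $\im k\ge0$, and $r_{ij}=|\mathbf r_i-\mathbf r_j|$. A last integration by parts gives the exact result
\begin{equation}
\eta_j=\big[\,1-\|U(E)u_j\|^2\,\big]_T.
\label{eq:exact}
\end{equation}

Two properties of $U$ will be needed. First, Eq.~(\ref{eq:p}) shows that $\|U(E)v\|$ cannot increase with $E$ for any vector $v$. Second, $U$ is an entire function of $k$, so we may integrate Eq.~(\ref{eq:U}) along any path from $0$ to $E$. This freedom is essential, because the coupling between different positions has infinite range on the positive axis but decays exponentially away from it.

\section{Randomly placed atoms}
\label{sec:random}

Suppose that the positions are random and that, for every function $w\ge0$,
\begin{equation}
\overline{\sum_{i\ne j}w(r_{ij})}\le N n_{\rm K}\int d^3r\,w(r).
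\label{eq:pair}
\end{equation}
The bar denotes the average over configurations. If the atom number fluctuates, $N$ is its mean. Condition (\ref{eq:pair}) holds for a cloud of peak density $n_{\rm K}$ whose pair correlation function does not exceed one. It therefore covers an ideal Fermi gas of K at any temperature.

Our first result is that the mean efficiency obeys
\begin{equation}
\left[\frac{y}{y+\zeta}\Big(1-e^{-\Gamma(y+\zeta)}\Big)\right]_T
\le\bar\eta\le\big[1-e^{-\Gamma y}\big]_T,
\label{eq:main1}
\end{equation}
where
\begin{equation}
\zeta=\frac{36}{5\pi}\,x\approx2.3\,x,\qquad x=\frac{n_{\rm K}}{n_{\rm Li}}.
\label{eq:zeta}
\end{equation}
For atoms distributed over a cubic lattice, the same holds with $\zeta=88x/5\pi$; see Appendix~\ref{apx:lattice}. The upper bound is the known result for one isolated level \cite{Demkov,Brako}, and by concavity it is at most $1-e^{-\Gamma}$. At $T=0$ the bounds read
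\begin{equation}
\frac{1-e^{-\Gamma(1+\zeta)}}{1+\zeta}\le\bar\eta\le1-e^{-\Gamma}.
\label{eq:T0}
\end{equation}
Competition between the K atoms thus costs at most $\zeta$ at $T=0$, however slow the ramp and however large the sample.

To prove Eq.~(\ref{eq:main1}), we fix $E=q^2$ and write the eigenvalues of $U^\dagger U$ as $e^{-Y_l}$, with $Y_l\ge0$. By Eq.~(\ref{eq:exact}), the molecule number is $[\sum_l(1-e^{-Y_l})]_T$. We determine the mean of the $Y_l$ and bound their variance.

Let $M_{\rm o}$ be the off-diagonal part of $M$. Then $U=e^{-\alpha k^3/3}W$, with $W'=\frac{i\alpha}{2}M_{\rm o}W$. Since $M_{\rm o}$ is traceless, $\det W=1$ and
\begin{equation}
\sum_l(Y_l-\Gamma y)=0.
\label{eq:mean}
\end{equation}
Determinant identities of this kind are known in multistate Landau-Zener theory \cite{Sinitsyn}.

For the variance, consider $P=WW^\dagger$ along a path $z(\tau)$. It obeys $\dot P=GP+PG^\dagger$ with $G=\frac{i\alpha}{2}M_{\rm o}\dot z$, where the dot now stands for $d/d\tau$. Hence
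\begin{equation}
\frac{d}{d\tau}\Tr(\ln P)^2=2\Tr\big[(G+G^\dagger)\ln P\big].
\end{equation}
By the Cauchy-Schwarz inequality, the Hilbert-Schmidt norm $\|\ln P\|_2$ changes at a rate of at most $\|G+G^\dagger\|_2$. This is a standard property of positive matrices \cite{Bhatia}. As $M_{\rm o}$ is symmetric, the off-diagonal entries of $G+G^\dagger$ are $-\alpha\im(\dot z\,e^{ikr_{ij}})/r_{ij}$.

We first go from $k=0$ to $k=iq$ along the imaginary axis. There $G+G^\dagger=0$, so $P$ remains the identity. We then follow the straight line
\begin{equation}
k=q\,(1-\tau^2+i\tau^2)
\label{eq:path}
\end{equation}
from $\tau=1$ to $\tau=0$. At its end, $\ln P$ has the eigenvalues $\Gamma y-Y_l$. Applying the Cauchy-Schwarz inequality to the $\tau$ integral gives
\begin{equation}
\sum_l(Y_l-\Gamma y)^2\le\alpha^2\!\int_0^1\!d\tau\sum_{i\ne j}
\frac{[\im(\dot z\,e^{ikr_{ij}})]^2}{r_{ij}^2}.
\label{eq:varsum}
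\end{equation}
We average this with Eq.~(\ref{eq:pair}). The radial integral is
\begin{align}
\int_0^\infty\!dr\,[\im(\dot z\,e^{ikr})]^2
&=\frac{|k|^2|\dot k|^2}{\im k}+\im(k\dot k^2)\nonumber\\
&=8q^3(1-3\tau^2+3\tau^4),
\label{eq:radial}
\end{align}
and its integral over $\tau$ is $24q^3/5$. Let angle brackets denote the average over eigenvalues and configurations. Using $q^3=6\pi^2n_{\rm Li}y$, we obtain
\begin{equation}
\langle(Y-\Gamma y)^2\rangle\le\frac{96\pi}{5}\alpha^2n_{\rm K}q^3=\zeta\,\Gamma^2y.
\end{equation}

We now have $\langle Y\rangle=\Gamma y$ and $\langle Y^2\rangle/\langle Y\rangle\le\Gamma(y+\zeta)$. Jensen's inequality gives $\langle1-e^{-Y}\rangle\le1-e^{-\Gamma y}$. Applied with the probability weight $Y/\langle Y\rangle$, it also gives
\begin{equation}
\langle1-e^{-Y}\rangle=\int_0^1\!ds\,\langle Ye^{-sY}\rangle
\ge\Gamma y\int_0^1\!ds\,e^{-s\Gamma(y+\zeta)}.
\end{equation}
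The thermal average of these two inequalities is Eq.~(\ref{eq:main1}).

\section{Well-separated atoms}
\label{sec:separated}

The lower bound in Eq.~(\ref{eq:T0}) stays below unity for $\Gamma\to\infty$. Here we show that a minimum distance removes this restriction. We state the result (Sec.~\ref{sec:statement}), compare $M$ with a scalar function (Sec.~\ref{sec:Weyl}), and integrate the comparison along a suitable path (Sec.~\ref{sec:flow}).

\subsection{Complete conversion}
\label{sec:statement}

Assume only that $r_{ij}\ge D$ for all pairs, and let $E_D=(2\pi/D)^2$. Our second result is that for every $\nu>1$ there is a number $c_\nu>0$, depending on $\nu$ alone, such that
\begin{equation}
\eta_j\ge f(E)\big(1-e^{-c_\nu\Gamma y}\big)\quad\text{with }E=\nu^2E_D
\label{eq:main2}
\end{equation}
for every atom $j$. For $\nu=\frac32,2,\frac52,\dots$ one can take
\begin{equation}
c_\nu=\Big(1-\frac1\nu\Big)\Big(1-\frac1{2\nu}\Big).
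\label{eq:cnu}
\end{equation}

At $T=0$, whenever $D$ exceeds the Fermi wavelength $\lambda_F=2\pi/k_F$, we may choose $\nu=D/\lambda_F$ and obtain
\begin{equation}
1-\eta_j\le e^{-c_\nu\Gamma}.
\label{eq:complete}
\end{equation}
For $D=2\lambda_F$, for example, an atom remains unpaired with probability at most $e^{-3\Gamma/8}$. With close packing, the condition $D>\lambda_F$ allows concentrations up to $x\approx0.34$. At $T>0$, the bound (\ref{eq:main2}) comes arbitrarily close to $f(E_D)$ for slow ramps.

Because $\|U(E)v\|$ does not increase with $E$, all these statements follow from Eq.~(\ref{eq:exact}) once we have shown that the operator norm obeys
\begin{equation}
\|U(E)\|^2\le e^{-c_\nu\Gamma y}.
\label{eq:norm}
\end{equation}

\subsection{Comparison with one atom in a sphere}
\label{sec:Weyl}

We surround each atom with a ball of radius $R=D/2$ and adapt Weyl's circle construction \cite{Weyl}. For $\im z>0$ and $v\in\mathbb C^N$, consider the wave
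\begin{equation}
\Psi(\mathbf r)=\sum_jv_j\frac{e^{ik|\mathbf r-\mathbf r_j|}}{|\mathbf r-\mathbf r_j|}.
\end{equation}
Its spherical mean at distance $r\le R$ from atom $j$ is $\chi_j(r)/r$, where
\begin{equation}
\chi(r)=v\cos kr+Mv\,\frac{\sin kr}{k}.
\end{equation}
The resolvent identity gives $\im\langle v,Mv\rangle=\im z\,\|\Psi\|^2/4\pi$. The balls are disjoint, so keeping only the $s$ wave inside each of them yields
\begin{equation}
\im\langle v,Mv\rangle\ge\im z\int_0^R\!dr\,\|\chi\|^2.
\end{equation}
The quantity $\im\langle\chi,\chi'\rangle$ equals the left side at $r=0$, and its derivative is $-\im z\,\|\chi\|^2$. It follows that
\begin{equation}
\im\langle\chi(R),\chi'(R)\rangle\ge0.
\label{eq:flux}
\end{equation}

Let $C=\cos kR$ and $S=\sin(kR)/k$. For a real number $b$ we define the scalar functions
\begin{equation}
Q(z)=C-bS,\qquad m(z)=\frac{zS+bC}{Q}.
\end{equation}
The vector $p=\chi'(R)-b\chi(R)$ equals $Q(M-m)v$. From $C^2+zS^2=1$ we also have $v=Q\chi(R)-Sp$. Therefore
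\begin{equation}
Q^2\langle v,(M-m)v\rangle=|Q|^2\langle\chi(R),p\rangle-QS^*\|p\|^2.
\end{equation}
The first term has a nonnegative imaginary part by Eq.~(\ref{eq:flux}). In the second term, $\im(QS^*)=-\im z\int_0^R|\sin(kr)/k|^2dr\le0$. We conclude that
\begin{equation}
\im\big[Q^2\langle v,Mv\rangle\big]\ge\im(Q^2m)\,\|v\|^2.
\label{eq:compare}
\end{equation}

The zeros $\epsilon_l$ of $Q$ are real and simple. They are the eigenvalues of $-d^2/dr^2$ on $[0,R]$ with the boundary conditions $s(0)=0$ and $s'(R)=bs(R)$, and the eigenfunctions are $s_l=\sin(\sqrt{\epsilon_l}\,r)/\sqrt{\epsilon_l}$. At such a zero, $zS+bC=1/S$ and $SQ'=-\int_0^Rs_l^2dr$. The poles of $m$ thus have the form
\begin{equation}
m(z)\simeq\frac{w_l}{\epsilon_l-z},\qquad
w_l=\Big(\int_0^Rs_l^2\,dr\Big)^{-1}>0.
\label{eq:poles}
\end{equation}

\subsection{Integration along a flow line}
\label{sec:flow}

We set $E=q^2$ with $qR=\nu\pi$ and first take $\nu>1$ to be noninteger. The choice $b=q\cot qR$ makes $E$ a zero of $Q$. Its eigenfunction has $\lfloor\nu\rfloor$ interior nodes, so $Q$ has $\lfloor\nu\rfloor\ge1$ zeros below $E$.

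Along any solution of $\dot z=Q(z)^2$ in the upper half plane, Eqs.~(\ref{eq:U}) and (\ref{eq:compare}) give
\begin{equation}
\frac{d}{d\tau}\ln\|u\|^2
=-\alpha\frac{\im[\dot z\langle u,Mu\rangle]}{\|u\|^2}
\le-\alpha\im(m\dot z).
\label{eq:decay}
\end{equation}
In Appendix~\ref{apx:flow} we show that one such flow line comes from arbitrarily large $\im k$, at bounded $\re k$, and tends to $E$ with $\arg(E-z)\to0$.

Our path runs from $k=0$ to $k=i\kappa$, which preserves $\|u\|$. It then runs at fixed $\im k=\kappa$ to the flow line and follows that line to $E$. On the connecting segment, both $M$ and $m$ equal $ik+O(\kappa e^{-\kappa D})$ at fixed $N$. Replacing $M$ by $m$ there causes an error that vanishes for $\kappa\to\infty$. We obtain
\begin{equation}
\ln\|U(E)\|^2\le-\alpha\im\!\int m\,dz=-\pi\alpha\sum_{\epsilon_l<E}w_l.
\end{equation}
The integral starts on the real axis to the left of all poles, and $m$ is real between the poles. Each pole below $E$ contributes $\pi w_l$ to the imaginary part. The pole at $E$ contributes nothing, because $\arg(E-z)$ vanishes at both ends of the path. The result resembles the Chebyshev-Markov inequalities for spectral measures \cite{Akhiezer}, but it bounds an ordered product of noncommuting matrices.

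This proves Eq.~(\ref{eq:norm}) with
\begin{equation}
c_\nu=\frac{3\pi}{2q^3}\sum_{\epsilon_l<E}w_l>0,
\end{equation}
which by scaling depends only on $\nu$. Integer values follow by letting $\nu$ approach them from below, so that $b\to-\infty$. Half-integer values have $b=0$. In both cases the lower zeros are $\epsilon_l=(\nu-l)^2\pi^2/R^2$ with integer $1\le l<\nu$, and $w_l=2\epsilon_l/R$. The sum $c_\nu=3\sum_l(\nu-l)^2/\nu^3$ then gives Eq.~(\ref{eq:cnu}).

\section{Creation of $^6$Li$^{40}$K molecules}
\label{sec:LiK}

We now specify the parameters of the mixture (Sec.~\ref{sec:cond}), evaluate the bounds (Sec.~\ref{sec:numbers}), and discuss what they imply for an experiment (Sec.~\ref{sec:disc}).

\subsection{Conditions}
\label{sec:cond}

In Ref.~\cite{Spiegelhalder}, both species had central densities near $2\times10^{12}\,$cm$^{-3}$ at a temperature of about 200\,nK. For Li this corresponds to $\lambda_F=1.3\,\mu$m, $E_F/2\pi\hbar=20\,$kHz, and $T\approx0.2E_F$. We adopt these Li parameters, for which $\mu>0.96E_F$.

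The 168-G resonance has $a_{\rm bg}=63.4\,a_0$ and $\Delta=0.13\,$G \cite{Naik}. Equation~(\ref{eq:Gamma}) becomes $\Gamma=(0.42\,{\rm G/ms})/|\dot B|$. The experimental ramp speed of 0.23\,G/ms gives $\Gamma=1.8$, for which our upper bound is below 84\% at any K concentration. Near-complete conversion therefore needs a slower ramp.

\subsection{Results}
\label{sec:numbers}

We choose $\Gamma=10$, or 0.042\,G/ms, and $\zeta=0.023$. This covers $x=0.01$ for a gas and $x=0.004$ for a randomly filled lattice. The function $\Phi(E)$ inside the left bracket of Eq.~(\ref{eq:main1}) is increasing. For any grid $0=E_0<E_1<\dots$ we thus have
\begin{equation}
\bar\eta\ge\sum_{i\ge1}f(E_i)\,[\Phi(E_i)-\Phi(E_{i-1})].
\end{equation}
The five points in Table~\ref{tab:sum} already give
\begin{equation}
\bar\eta>0.92.
\end{equation}
At $T=0$ the same ramp gives more than 97\%, and it still gives more than 81\% for a gas with $x=0.1$. At $T=0.2E_F$ and a minimum distance of $2\lambda_F$, Eq.~(\ref{eq:main2}) guarantees more than 97\% for every atom in a sufficiently slow ramp.

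\begin{table}[b]
\caption{Values of $f$ and $\Phi$, rounded down, for $T=0.2E_F$, $\mu=0.96E_F$, $\Gamma=10$, and $\zeta=0.023$.}
\label{tab:sum}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$E/E_F$ & 0.2 & 0.4 & 0.6 & 0.8 & 1.0\\
\hline
$f$ & 0.978 & 0.942 & 0.858 & 0.689 & 0.450\\
$\Phi$ & 0.537 & 0.858 & 0.945 & 0.968 & 0.977
\end{tabular}
\end{ruledtabular}
\end{table}

The distance condition in Eq.~(\ref{eq:complete}) can be compared with an infinite, fully occupied cubic array of spacing $D$, where quasimomentum is conserved. For $D<(\sqrt3/2)\lambda_F$, the corners of the first Brillouin zone lie outside the Fermi sphere. At $T=0$ the molecular states near these corners couple to no occupied Li state and stay empty. Complete conversion then fails at every ramp speed, at a distance only about 13\% below our sufficient one.

\subsection{Discussion}
\label{sec:disc}

These efficiencies exceed the 40\% of Ref.~\cite{Spiegelhalder} and the 80\% of Ref.~\cite{Finelli}. They are properties of the Hamiltonian (\ref{eq:H}) and have not been measured. They also require a much lower K density than in Ref.~\cite{Spiegelhalder}, so the gain is in the converted fraction and comes at a cost in molecule number.

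The main assumption is that K does not move. The static-impurity model is an established approximation for Li-K and Li-Cs mixtures \cite{Schmidt,Cetina,LiCs}. It can be enforced by a deep species-selective lattice whose vibrational spacing is large compared with $E_F$, $\sqrt{\hbar\beta}$, and the energy width of the resonance. We have also assumed a uniform Li density and a common resonance position across the K cloud. The omitted background interaction is weak, with $k_Fa_{\rm bg}\approx0.016$.

In one limit, recoil can be included exactly. Saito \textit{et al.}\ considered two bands of parallel levels that cross at the rate $\beta$ with coupling $\mathcal V$. They showed that a system starting in the nondegenerate ground state stays in its band with probability $\exp(-2\pi\langle\mathcal V^2\rangle/\hbar\beta)$ \cite{Saito}. For one mobile K atom in a Fermi sea at $T=0$, we have $\langle\mathcal V^2\rangle=g^2n_{\rm Li}$. The limit $x\to0$ of Eq.~(\ref{eq:T0}) therefore holds for any mass ratio. We have not proved corresponding bounds for mobile atoms at nonzero temperature or concentration.

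For inelastic decay we can only give an estimate. At $\Gamma=10$, the molecular level of the 168-G resonance crosses the Fermi sea in about 0.2\,ms. With the lifetime of 1.7\,ms found in Ref.~\cite{Spiegelhalder}, roughly a tenth of the molecules could decay in this time. At the 155-G resonance, where $\Delta=0.88\,$G and $\delta\mu/2\pi\hbar=2.3\,$MHz/G \cite{Naik}, the same $\Gamma$ needs only about 30\,$\mu$s. This is 1\% of the lifetime of about 3\,ms observed there \cite{Voigt,Naik}. That resonance appears to be the better choice, although its stronger coupling calls for tighter confinement of K.

\section{Conclusion \& Outlook}

We have bounded the efficiency of Feshbach association for any number of immobile atoms in a Fermi sea, without a kinetic approximation or an expansion in the ramp speed. For random positions, the single-atom efficiency is an upper bound, and Eq.~(\ref{eq:main1}) limits the reduction caused by the other atoms. For atoms more than a Fermi wavelength apart, slow ramps give complete conversion at zero temperature, uniformly in the size and shape of the sample.

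Neither bound contains a fitted parameter. Equation~(\ref{eq:main1}) could be tested by measuring the converted fraction of lattice-confined K as a function of ramp speed and concentration. Repeating the measurement without the lattice would isolate the effect of recoil, which is the main question left open here.

\appendix

\section{Atoms on a cubic lattice}
\label{apx:lattice}

Consider a lattice of spacing $\ell$. We assume that, given an atom on one site, any other site is occupied with probability at most $n_{\rm K}\ell^3$. We first show that, for $\kappa>0$,
\begin{equation}
\ell^3\sum_{\mathbf r\ne0}\frac{e^{-2\kappa r}}{r^2}
\le\int d^3r\,\frac{e^{-2\kappa r}}{r^2}=\frac{2\pi}{\kappa}.
\label{eq:latsum}
\end{equation}
The summand is completely monotone in $r^2$ and hence a positive superposition of Gaussians. It suffices to prove $\theta(s)^3-1\le s^{-3/2}$ for $\theta(s)=\sum_{n\in\mathbb Z}e^{-\pi sn^2}$. For $s\ge1$ this follows from $\theta^3-1<7e^{-\pi s}<s^{-3/2}$. Jacobi's identity $\theta(1/s)=\sqrt s\,\theta(s)$ extends it to $s<1$.

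In Eq.~(\ref{eq:varsum}) we now use $[\im(\dot ze^{ikr})]^2\le|\dot z|^2e^{-2r\im k}$ and apply Eq.~(\ref{eq:latsum}). The expression (\ref{eq:radial}) is replaced by $16q^3[(1-\tau^2)^2+\tau^4]$, whose integral is $176q^3/15$. This multiplies $\zeta$ by $22/9$ and gives $\zeta=88x/5\pi$.

\section{Existence of the flow line}
\label{apx:flow}

The flow $\dot z=Q^2$ leaves the real axis and the upper half plane invariant. Near a zero $\epsilon$ of $Q$, the coordinate $\xi=1/(\epsilon-z)$ obeys
\begin{equation}
\dot\xi=Q'(\epsilon)^2\,[1+O(1/\xi)],
\end{equation}
which is a nearly uniform motion to the right. Take $\xi_0$ large. Orbits starting at $\re\xi\ge\xi_0$ tend to $\epsilon$ in forward time with $\arg\xi\to0$. Orbits starting at $\re\xi<-\xi_0$ tend to $\epsilon$ in backward time, and every nonconstant orbit that does so enters this region. The points whose orbits tend backward to a given zero in this way therefore form an open set.

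Now take $\epsilon=E$ and the starting points $\xi=\xi_0+i\sigma$ with $\sigma\ge0$. All of them flow forward to $E$ in the required direction. For $\sigma=0$, the backward orbit runs along the real axis to the next lower zero. For large $\sigma$, it stays at large $|\xi|$ and returns to $E$. A half line cannot be split into two or more disjoint nonempty open sets, so for some $\sigma>0$ the backward orbit tends to no zero.

This orbit has bounded $\re k$. To see this, let $k=K+i\kappa$, where $K>5|b|$ is a multiple of $\pi/R$ that lies to the right of the starting point. There $Q=\pm\cosh(\kappa R)[1-ib\tanh(\kappa R)/k]$, and $\dot k=Q^2/2k$ satisfies
\begin{equation}
\re\dot k\ge\frac{K\cosh^2\kappa R}{2|k|^2}
\Big(1-\frac{4|b|}{|k|}-\frac{3b^2}{|k|^2}\Big)>0.
\end{equation}
The backward orbit thus cannot cross the line $\re k=K$.

Suppose finally that $\im k$ were bounded as well. The orbit would then exist for all $\tau<0$. A primitive $F$ of $Q^{-2}$ in the upper half plane obeys $dF/d\tau=1$ and would diverge along it. But $F$ is bounded on bounded sets that stay away from the zeros of $Q$. The orbit would have to tend to a zero, which we have excluded. Hence it reaches arbitrarily large $\im k$, as required in Sec.~\ref{sec:flow}.

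\end{document}
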